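\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mono}{mono}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
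\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Kac Theorem for the Birkhoff Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G60, 17B67, 20K27.}
\keywords{Birkhoff Problem, monomorphism category, root system, parabolic bundle}

\begin{abstract}
We determine the ranks of the indecomposable embeddings of modules over a commutative uniserial ring of arbitrary length $n$. They are given by roots of the Kac--Moody algebra of type $E_{n+3}$, whatever the ring. This covers subgroups of finite abelian $p$-groups for every prime and every exponent, including all wild cases. The proof rests on a comparison between mixed and equal characteristic that holds for the monomorphism category of every acyclic quiver.
\end{abstract}
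\maketitle

\section*{Introduction}

Birkhoff \cite{birkhoff} asked for a classification of the pairs formed by a finite abelian group and a subgroup. The natural setting is a commutative uniserial ring $R$ of length $n$, with maximal ideal $(\pi)$ and residue field $k$, together with the category $\cS(R)$ of pairs $U\subseteq V$ of finitely generated $R$-modules. The main examples are $\Z/p^n\Z$ and $k[x]/(x^n)$, and we refer to \cite{kvamme} for background. The category $\cS(R)$ has finite type if $n\leq 5$, see Plahotnik \cite{plahotnik} and Richman and Walker \cite{RW}. The case $n=6$ was settled by Ringel and Schmidmeier \cite{RS2} for $k[x]/(x^6)$, and recently by Schlegel \cite{schlegel} for all $R$. From $n=7$ on, the category is wild \cite{RS}.

In a wild category one cannot list the indecomposable objects, but one can still ask which numerical invariants they have. For quivers this is answered by Kac's theorem \cite{kac,kac2}. Ringel and Schmidmeier \cite{RS3} have studied the question for $k[x]/(x^n)$ in terms of the lengths of $U$ and $V$ and the number of generators of $V$, and obtained partial results. We show that there is a complete answer, for all $n$ and all $R$, if one uses numbers of generators throughout.

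Write $\rk M$ for the minimal number of generators of a module $M$. The \emph{rank vector} of a pair $U\subseteq V$ is
\[
d=(u,v,w,f)=(\rk U,\ \rk V,\ \rk V/U,\ \rk \pi^{n-1}V).
\]
A non-zero pair satisfies $v>0$ and $f\leq v\leq u+w$. We call a vector of non-negative integers \emph{admissible} if it has these properties. For such a vector, put $N=u+v+w-f$ and
\[
\alpha(d)=\quad
\begin{array}{ccccccccccccc}
 & & & & v\\
 & & & & |\\
u&\!\!-\!\!&u+w&\!\!-\!\!&N&\!\!-\!\!&\left\lfloor\frac{(n-1)N}{n}\right\rfloor&\!\!-\!\!&\cdots&\!\!-\!\!&\left\lfloor\frac{2N}{n}\right\rfloor&\!\!-\!\!&\left\lfloor\frac{N}{n}\right\rfloor .
\end{array}
\]
This is an element of the root lattice of type $E_{n+3}$. If $\rho$ is the remainder of $N$ modulo $n$, then the Tits form of $\alpha(d)$ is
\[
q(d)=\frac12\Bigl(u^2+v^2+w^2+f^2-2uv-2vw+\frac{N^2+\rho(n-\rho)}{n}\Bigr).
\]

\begin{thmA}[Theorems \ref{T: roots} and \ref{T: count}]
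Let $n\geq 1$ and let $d$ be admissible.
\begin{itemize}
\item[(1)] Let $R$ be any commutative uniserial ring of length $n$. Then $\cS(R)$ contains an indecomposable object with rank vector $d$ if and only if $\alpha(d)$ is a root.
\end{itemize}
Suppose that $\alpha(d)$ is a root, and let $c_p(d)$ be the number of isomorphism classes of such objects for $R=\Z/p^n\Z$.
\begin{itemize}
\item[(2)] If $\alpha(d)$ is imaginary, then $c_p(d)$ tends to infinity with $p$.
\item[(3)] If $\alpha(d)$ is real, and if $\gcd(u,v,w,f)=1$ or $n\leq 7$, then
\[
c_p(d)=\frac Nn\binom n\rho
\]
for all but finitely many primes $p$.
\end{itemize}
\end{thmA}

The root system is finite for $n\leq5$, affine for $n=6$ and hyperbolic for $n=7$. In these cases $\alpha(d)$ is a root precisely when $q(d)\leq 1$, see \cite[Proposition 5.10]{kacbook}. So a single inequality describes the first wild case. For $n\geq 8$ the inequality is still necessary, and finitely many reflections decide whether $\alpha(d)$ is a root. Birkhoff's one-parameter family has rank vector $(2,3,2,1)$, which gives the null root of $\widetilde E_8$. The theorem extends to chains of submodules, see Remark~\ref{R: chains}.

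Root systems appear here through graded modules. Kussin, Lenzing and Meltzer \cite{KLM} related the graded objects of $\cS(k[x]/(x^n))$ to vector bundles on the weighted projective line of type $(2,3,n)$, and Crawley-Boevey \cite{CB3} proved Kac's theorem for weighted projective lines. There are two obstacles to using this. For $n\geq 7$ not every object over $k[x]/(x^n)$ can be graded, and over $\Z/p^n\Z$ there is no grading to work with. Our second result removes both. It concerns the monomorphism category $\mono(Q,R)$ of a quiver $Q$. Write $\mathrm P(Q,R)$ for the set of partition vectors of its indecomposable objects, where the partition vector records the isomorphism type of the module at each vertex.

\begin{thmB}[Theorem \ref{T: comparison}]
For every finite acyclic quiver $Q$, every prime $p$ and every $n\geq 1$ we have
\[
\mathrm P(Q,\Q_p[x]/(x^n))\ \subseteq\ \mathrm P(Q,\Z/p^n\Z)\ \subseteq\ \mathrm P(Q,\F_p[x]/(x^n)).
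\]
Each element of the last set is the partition vector of a graded indecomposable object.
\end{thmB}

For $n\leq 3$, Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{GKKP} constructed a bijection between the indecomposable objects over $\Z/p^n\Z$ and over $\F_p[x]/(x^n)$ that preserves partition vectors. Schlegel \cite{schlegel} constructed a bijection for pairs and $n\leq 6$. Theorem B does not provide a bijection, but it has no restriction on $Q$ or $n$. Likewise, Theorem A (1) holds for all primes, whereas we do not prove the formula in (3) for small primes.

Both inclusions in Theorem B come from choosing a lattice with indecomposable reduction. Over discrete valuation rings this idea is due to Thompson \cite{thompson} and Ribet \cite{ribet}, and it is related to the work of Langton \cite{langton}. We use it over non-reduced rings such as $\Z_p[x]/(x^n)$, where $p-x$ takes the place of the uniformizer. The proof of Theorem A (3) adapts three ideas from the theory of bundles on curves: the link between indecomposability and prescribed residues \cite{CB1,CB2}, spectral curves \cite{BNR}, and the isotropy of the nilpotent cone \cite{laumon}. No computer calculations are needed.

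\section{Lattices and indecomposable reductions}

This section contains the general result behind Theorem B. Throughout the paper, $R$ is a commutative uniserial ring of length $n$ with maximal ideal $(\pi)$ and residue field $k$, and $Q$ is a finite acyclic quiver. Modules are finitely generated.

The ring $R$ is a quotient $\oo/(\pi^n)$ of a complete discrete valuation ring $\oo$, see \cite{hungerford}. We choose $\oo$ so that its field of fractions $K$ has characteristic zero. This is possible even if $R\cong k[x]/(x^n)$ has characteristic $p$, by adjoining $p^{1/n}$ to a Cohen ring of $k$.

We work with a ring $\Lambda$ and elements $x,\varpi\in\Lambda$ in one of two situations.
\begin{itemize}
\item[(I)] $\Lambda=\oo[x]/(x^n)$ and $\varpi=\pi-x$. Here $\Lambda[\varpi^{-1}]=K[x]/(x^n)$ and $\Lambda/(\varpi)=R$.
\item[(II)] $\varpi$ is a variable of degree $-1$, $x=\pi\varpi^{-1}$, and $\Lambda=R[\varpi,x]\subseteq R[\varpi,\varpi^{-1}]$ is the Rees ring. Here $\Lambda[\varpi^{-1}]=R[\varpi,\varpi^{-1}]$ and $\Lambda/(\varpi)=k[x]/(x^n)$.
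\end{itemize}
In situation (II) modules, morphisms and decompositions are graded unless stated otherwise. Reduction modulo $\varpi$ is denoted by a bar.

\begin{df}
\begin{itemize}
\item[(1)] A $\Lambda$-module is \emph{standard} if it is a finite direct sum of (shifts of) the modules $\Lambda/(x^l)$ with $1\leq l\leq n$. A \emph{lattice} is a representation of $Q$ by standard $\Lambda$-modules.
\item[(2)] The \emph{partition vector} of a representation $X$ of $Q$ over a uniserial ring lists, for every vertex $i$, the lengths of the indecomposable summands of $X_i$.
\end{itemize}
\end{df}

\begin{thm}\label{T: lattice}
Let $\cX$ be a class of representations of $Q$ over $\Lambda/(\varpi)$ that is closed under direct summands and extensions, and in situation \textup{(II)} under shifts. Let $L$ be a lattice such that $\bar L\in\cX$ and $L[\varpi^{-1}]$ is indecomposable. Then there is a lattice $L'$ with $L'[\varpi^{-1}]\cong L[\varpi^{-1}]$ whose reduction is indecomposable, lies in $\cX$, and has the same partition vector as $\bar L$.
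\end{thm}

The proof needs two elementary lemmas.

\begin{lem}\label{L: standard}
Let $M$ and $M'$ be standard modules. Then $\varpi$ acts injectively on $M$, every morphism $\bar M\to\bar M'$ lifts to a morphism $M\to M'$, and every lift of an isomorphism is an isomorphism.
\end{lem}
\begin{proof}
The module $\Lambda/(x^l)$ is $\oo[x]/(x^l)$ in situation (I) and the Rees ring of $R/(\pi^l)$ in situation (II). This gives the first claim. The module of morphisms from $\bar\Lambda/(x^l)$ to $\bar\Lambda/(x^{l'})$ is generated by $1\mapsto x^{\max(l'-l,0)}$, and this morphism lifts. If $g\colon M\to M'$ lifts an isomorphism, then $\varpi$ acts surjectively on the cokernel of $g$. By the first claim it also acts surjectively on the kernel. Both vanish by the (graded) Nakayama lemma.
\end{proof}

\begin{lem}\label{L: length}
Let $0\to Y^1\to Y\to Y^2\to 0$ be a non-split exact sequence of modules over an Artin algebra. Then $\len\End(Y)<\len\End(Y^1\oplus Y^2)$.
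\end{lem}
\begin{proof}
Left exactness of $\Hom$ gives
\[
\len\Hom(Y,Y)\leq\len\Hom(Y^1\oplus Y^2,Y)\leq\len\End(Y^1\oplus Y^2).
\]
The second inequality is strict since the identity of $Y^2$ does not lift to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: lattice}]
Consider the lattices $L'$ with $L'[\varpi^{-1}]\cong L[\varpi^{-1}]$ whose reduction lies in $\cX$ and has the given partition vector. We may assume that, among these, $L$ minimizes the length of the ungraded endomorphism ring of the reduction. Suppose that $\bar L=Y^1\oplus Y^2$ with both summands non-zero. By Lemma~\ref{L: standard}, this lifts at every vertex $i$ to a decomposition $L_i=L_i^1\oplus L_i^2$ into standard modules. An arrow $a\colon i\to j$ then acts by a matrix
\[
L_a=\begin{pmatrix}A_a&\varpi^bB_a\\ \varpi^cC_a&D_a\end{pmatrix}
\]
with $b,c\geq1$ independent of $a$. We claim that the decompositions can be chosen with $b$ and $c$ arbitrarily large.

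The submodules $\varpi^bL^1_i\oplus L^2_i$ form a lattice $L'$ on which $a$ acts by
\[
\begin{pmatrix}A_a&B_a\\ \varpi^{b+c}C_a&D_a\end{pmatrix}.
\]
Its reduction is an extension of $Y^2$ by (a shift of) $Y^1$ that splits at every vertex. Hence it lies in $\cX$ and has the given partition vector. By minimality and Lemma~\ref{L: length} the extension splits. In situation (II) we take a homogeneous component to get a graded splitting. So there are morphisms $h_i\colon L^2_i\to L^1_i$, homogeneous of the appropriate degree, with
\[
A_ah_i+B_a\equiv h_jD_a \pmod \varpi .
\]
Now replace $L_i^2$ by the graph of $\varpi^bh_i$. This does not change the decomposition of $\bar L$ or the lower left block of $L_a$. The upper right block becomes
\[
\varpi^b(A_ah_i+B_a-h_jD_a-\varpi^{b+c}h_jC_ah_i),
\]
which is divisible by $\varpi^{b+1}$. By symmetry we can also increase $c$ and keep $b$. The claim follows.

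Consider the map between the modules of ungraded homomorphisms
\[
\delta\colon\bigoplus_i\End(L_i)\longrightarrow H=\bigoplus_{a\colon i\to j}\Hom(L_i,L_j),\qquad g\longmapsto(L_ag_i-g_jL_a)_a.
\]
By the Artin--Rees lemma there is an $e$ with $\operatorname{im}\delta\cap\varpi^eH\subseteq\varpi\operatorname{im}\delta$. Choose the decompositions with $b,c\geq e$ and let $\varepsilon$ be the family of projections onto the $L^1_i$. Then $\delta(\varepsilon)\in\varpi^eH$, so $\delta(\varepsilon-\varpi g')=0$ for some $g'$. Let $g$ be $\varepsilon-\varpi g'$ in situation (I) and its component of degree zero in situation (II). Then $g$ is an endomorphism of $L$ that reduces to the projection onto $Y^1$. In particular, neither $g$ nor $1-g$ is invertible.

On the other hand, $\End(L)$ embeds into $\End(L[\varpi^{-1}])$, so it has no non-trivial idempotents. It is a finite algebra over the complete local ring $\oo$. Therefore it is local, which is a contradiction.
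\end{proof}

We will use two results of Gordon and Green \cite[Theorems 3.2 and 4.1]{GG} without further comment. A graded module over a graded Artin algebra is indecomposable if and only if its underlying module is indecomposable. In that case the underlying module determines it up to isomorphism and shift.

\section{Application to monomorphism categories}

We now prove Theorem B. We also treat pairs of flags, because they give the model of $\cS(R)$ in which rank vectors become visible.

\begin{df}
\begin{itemize}
\item[(1)] The category $\mono(Q,R)$ consists of the representations $X$ of $Q$ over $R$ such that $\bigoplus_{a\colon i\to j}X_i\to X_j$ is injective for every vertex $j$. If $Q$ is linearly oriented of type $A_m$, this is the category $\cS_m(R)$ of chains $U_1\subseteq\dots\subseteq U_m=V$. Thus $\cS(R)=\cS_2(R)$.
\item[(2)] An object of $\cF_{a,b}(R)$ is a free $R$-module $M$ with two flags of direct summands
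\[
0=F_0\subseteq F_1\subseteq\dots\subseteq F_a=M,\qquad 0=G_0\subseteq G_1\subseteq\dots\subseteq G_b=M.
\]
Morphisms are linear maps preserving both flags. The \emph{type} of the object is $(r,s)$, where $r_i=\rk F_i/F_{i-1}$ and $s_j=\rk G_j/G_{j-1}$.
\end{itemize}
\end{df}

Free submodules are direct summands, as $R$ is self-injective. So $\cF_{a,b}(R)$ consists of the representations of a quiver of type $A_{a+b-1}$ by free modules and injective maps. The partition vector of such a representation carries the same information as its type.

\begin{thm}\label{T: comparison}
Let $\cX(-)$ be $\mono(Q,-)$ or $\cF_{a,b}(-)$.
\begin{itemize}
\item[(1)] For every indecomposable object in $\cX(K[x]/(x^n))$ there is an indecomposable object in $\cX(R)$ with the same partition vector.
\item[(2)] For every indecomposable object in $\cX(R)$ there is a graded indecomposable object in $\cX(k[x]/(x^n))$ with the same partition vector.
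\end{itemize}
\end{thm}
\begin{proof}
These classes are closed under direct summands and extensions. By Theorem~\ref{T: lattice} it is enough to find one suitable lattice in each case. Note that the injectivity conditions defining $\cX$ can be tested on socles.

(1) Let $X$ be the given object. Choose $\oo$-lattices $\Sigma_i$ in the $K$-vector spaces $\soc X_i$ that are preserved by the arrows, such that the maps required to be injective in the definition of $\cX$ restrict to split monomorphisms. For $\mono(Q,-)$ this is done vertex by vertex, starting at the sources. For flags one intersects a lattice in $\soc M$ with the subspaces.

Take an $\oo$-basis of $\Sigma_i$ adapted to the flag of subspaces $x^hX_i\cap\soc X_i$. Write each basis vector as $x^{l-1}g$ with $l$ maximal. Then $X_i$ is the direct sum of the cyclic modules generated by these elements $g$. The matrix entry of an arrow from a summand of length $l$ to a summand of length $l'$ has the form
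\[
\sum_{j\geq0}c_j\,x^{l'-l+j},\qquad c_j\in K,\quad c_j=0\ \text{ for }j<l-l'.
\]
Here $c_0$ is the corresponding matrix entry of the map between the socles, so $c_0\in\oo$. Twist $X$ by the ring automorphism $x\mapsto\pi^ex$, and multiply the generator of each summand of length $l$ by $\pi^{el}$. This replaces $c_j$ by $\pi^{ej}c_j$ and preserves indecomposability. For large $e$ all coefficients lie in $\oo$, so the matrices define a lattice $L$ in situation (I) with $L[\varpi^{-1}]$ indecomposable. The maps on $\soc\bar L$ have the entries $c_0$ modulo $\pi$. Hence $\bar L\in\cX(R)$ by the choice of the $\Sigma_i$.

(2) Let $X$ be the given object and decompose each $X_i$ into cyclic modules. In situation (II), replace a summand of length $l$ by $\Lambda/(x^l)$ with generator in degree $-l$. A matrix entry from a summand of length $l$ to one of length $l'$ is represented by some $c\in\pi^{\max(l'-l,0)}R$, and we replace it by $c\varpi^{l-l'}\in\Lambda$. This defines a lattice $L$ with $L[\varpi^{-1}]\cong X\otimes_RR[\varpi,\varpi^{-1}]$. The graded endomorphism ring of the latter is $\End(X)$, so it is indecomposable. Finally $\soc\bar L\cong\soc X$ as representations of the quiver over $k$. Hence $\bar L\in\cX(k[x]/(x^n))$.
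\end{proof}

Theorem B follows by taking $R=\Z/p^n\Z$ and $\oo=\Z_p$, and by applying (2) also to $R=\F_p[x]/(x^n)$.

\begin{rem}
Any result on the existence or non-existence of indecomposable objects with a given partition vector that holds over $k[x]/(x^n)$ for all fields $k$ now holds over $R$. For example, let $y,z\geq2$ be rational numbers with $y+z\leq n-2$. Then \cite[Theorem 1.4]{RS3} and Theorem~\ref{T: comparison}~(1) give an indecomposable pair in $\cS(R)$ with $\len U=y\rk V$ and $\len V/U=z\rk V$.
\end{rem}

Next we pass from chains of submodules to pairs of flags. A connection between these problems appears in the work of Onn, Prasad and Vaserstein \cite{OPV}. We need the following precise form. For a chain $0=U_0\subseteq U_1\subseteq\dots\subseteq U_m=V$, put $v=\rk V$ and $f=\rk\pi^{n-1}V$, and let
\begin{equation}\label{E: type}
s=(v-f,\ \rk U_1/U_0,\ \dots,\ \rk U_m/U_{m-1}),\qquad N=\sum_js_j,\qquad r=(N-v,\ v).
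\end{equation}
Call an object of $\cF_{2,m+1}(R)$ \emph{trivial} if $M$ has rank one and $F_1=M$ or $G_1=M$.

\begin{prop}\label{P: flags}
There is a bijection between the isomorphism classes of indecomposable objects in $\cS_m(R)$ and those of non-trivial indecomposable objects in $\cF_{2,m+1}(R)$. It sends a chain to an object of the type $(r,s)$ given by \eqref{E: type}.
\end{prop}
\begin{proof}
An object of $\cF_{2,m+1}(R)$ is the same as a free module $M$ with a flag $G$ and a surjection $\varphi\colon M\to P$ onto a free module, where $F_1=\ker\varphi$. Define a functor $\Psi$ to $\cS_m(R)$ by $U_j=\varphi(G_{j+1})/\varphi(G_1)$.

The functor $\Psi$ is full. Indeed, a morphism of chains $V\to V'$ lifts to a map $h\colon P\to P'$, and $h\varphi(G_j)\subseteq\varphi'(G'_j)$ for all $j$. Choose a free complement $M_j$ of $G_{j-1}$ in $G_j$, and lift the restriction of $h\varphi$ to a map $M_j\to G'_j$. These maps form the required morphism $M\to M'$.

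Given a chain $X$, take a projective cover $P\to V$. Let $P_j$ be the preimage of $U_{j-1}$ for $j\geq1$, and let $P_0=0$. Lift a projective cover $M_j\to P_j/P_{j-1}$ to a map $M_j\to P_j$. With $G_j=M_1\oplus\dots\oplus M_j$ we obtain an object $X^\natural$ such that $\Psi X^\natural\cong X$. Since $\rk P_1=v-f$, its type is \eqref{E: type}.

Let $g$ be an endomorphism of $X^\natural$ such that $\Psi g$ is invertible. Then $g$ induces an automorphism of $P$, hence of every $P_j/P_{j-1}$, and hence of every $G_j/G_{j-1}$. So $g$ is invertible. Together with fullness, this shows that every object $Y$ with $\Psi Y\cong X$ is the direct sum of $X^\natural$ and an object killed by $\Psi$. It also shows that $X^\natural$ is indecomposable if and only if $X$ is.

It remains to find the indecomposable objects killed by $\Psi$. If $\varphi(G_1)=P$, then $F_1$ has a complement inside $G_1$, and the object is a direct sum of trivial ones. Conversely, $\Psi$ kills the trivial objects.
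\end{proof}

\section{Roots}

In this section we determine the types of the indecomposable pairs of flags. Let $\Gamma$ be the star-shaped quiver whose three arms have $a-1$, $b-1$ and $n-1$ vertices apart from the center, with all arrows pointing towards the center.

\begin{df}
Let $r$, $s$ and $t$ be sequences of $a$, $b$ and $n$ non-negative integers, each with sum $N\geq1$. The vector $\alpha(r,s,t)$ has the entry $N$ at the center of $\Gamma$ and the partial sums of $r$, $s$ and $t$ along the arms. Its Tits form is
\[
q(r,s,t)=\frac12\Bigl(\sum r_i^2+\sum s_j^2+\sum t_l^2-N^2\Bigr).
\]
We call $t$ \emph{balanced} if its entries differ by at most one. We write $\alpha(r,s)$ and $q(r,s)$ if $t$ is the balanced sequence with partial sums $\lfloor lN/n\rfloor$.
\end{df}

Recall that real roots have $q=1$ and imaginary roots have $q\leq0$. Every non-zero integral vector proportional to an imaginary root is an imaginary root \cite[Proposition 5.5]{kacbook}.

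\begin{thm}\label{T: roots}
The category $\cF_{a,b}(R)$ contains an indecomposable object of type $(r,s)$ if and only if $\alpha(r,s)$ is a root of $\Gamma$.
\end{thm}

We begin with the role of balanced sequences.

\begin{lem}\label{L: balanced}
Whether $\alpha(r,s,t)$ is a root does not depend on the order of the entries of $r$, $s$ or $t$. If $\alpha(r,s,t)$ is a root for some $t$, then $\alpha(r,s)$ is a root.
\end{lem}
\begin{proof}
The reflection at a vertex of an arm interchanges two adjacent entries of the corresponding sequence. This proves the first claim. If $t$ is not balanced, we may therefore assume that $t_1\geq t_2+2$. Root strings are unbroken \cite[Proposition 5.1]{kacbook}, and the string from $(t_1,t_2,\dots)$ to $(t_2,t_1,\dots)$ passes through $(t_1-1,t_2+1,\dots)$. This step decreases $\sum t_l^2$, so repeating it leads to a balanced sequence.
\end{proof}

A \emph{parabolic bundle} will mean a vector bundle on the projective line together with flags of $a$, $b$ and $n$ steps in the fibers at $0$, $1$ and $\infty$. If it is non-zero, the flags give it a dimension vector $\alpha(r,s,t)$. Its \emph{degree} is that of the vector bundle. An indecomposable representation of $\Gamma$ that is non-zero at the center has injective maps, so it is the same as an indecomposable parabolic bundle whose underlying vector bundle is trivial. We use the following theorems of Kac and Crawley-Boevey.

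\begin{prop}\label{P: kac}
Over an algebraically closed field the following hold.
\begin{itemize}
\item[(1)] \cite{kac,kac2} The dimension vectors of the indecomposable representations of $\Gamma$ are the positive roots. A real root belongs to exactly one isomorphism class. For an indivisible vector in the fundamental region, the general representation is indecomposable.
\item[(2)] \cite[Theorem 1]{CB3} There is an indecomposable parabolic bundle of dimension vector $\alpha(r,s,t)$ and any prescribed degree if and only if $\alpha(r,s,t)$ is a root. For a real root it is unique up to isomorphism.
\end{itemize}
\end{prop}

The fields $k$ and $K$ need not be algebraically closed, and the next two lemmas deal with this. For quivers, part (2) of the first one is a theorem of Schofield \cite{schofield}.

\begin{lem}\label{L: descent}
\begin{itemize}
\item[(1)] Let $E$ be an indecomposable parabolic bundle over $k$, or an indecomposable module over a finite dimensional $k$-algebra. Then the indecomposable summands of $E\otimes_k\bar k$ are conjugate under $\operatorname{Aut}(\bar k/k)$.
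\item[(2)] The objects of Proposition~\ref{P: kac} that belong to real roots are defined over the prime field.
\item[(3)] Over any field, the dimension vector of an indecomposable parabolic bundle is a root.
\end{itemize}
\end{lem}
\begin{proof}
(1) The isomorphism classes of summands correspond to the simple modules of $\End(E)\otimes_k\bar k$. These correspond to the $k$-embeddings into $\bar k$ of the center of the division algebra $\End(E)/\rad\End(E)$, which are permuted transitively.

(2) Let $k_0$ be the prime field and let $B$ be such an object over $\bar k_0$, with dimension vector $\beta$. It is defined over a finite extension of $k_0$. Restricting scalars and taking a summand, we find an indecomposable object $B_0$ over $k_0$ such that $B$ is a summand of $B_0\otimes\bar k_0$. By (1) and uniqueness, $B_0\otimes\bar k_0\cong B^e$ for some $e$. As $k_0$ is perfect, the division algebra $\End(B_0)/\rad\End(B_0)$ has dimension $e^2$ and lifts to a subalgebra of $\End(B_0)$. So it acts on a space of dimension $e\beta_i$ for every vertex $i$. Hence $e$ divides $\beta$, and $q(\beta)=1$ forces $e=1$.

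(3) Let $E$ be indecomposable over $k$. By (1), the bundle $E\otimes\bar k$ is a sum of $m$ indecomposable bundles with a common degree and a common dimension vector $\beta$. If $\beta$ is imaginary, then $m\beta$ is a root. If $\beta$ is real, then (2) and the Noether--Deuring theorem give $E\cong(B_0\otimes k)^m$, so $m=1$.
\end{proof}

\begin{lem}\label{L: existence}
Every positive root of $\Gamma$ is the dimension vector of an indecomposable representation over $K$.
\end{lem}
\begin{proof}
Real roots are covered by Lemma~\ref{L: descent}~(2). Write an imaginary root as $m\beta$, where $\beta$ is an indivisible imaginary root. For an integral weight $\lambda$, let $\Pi^\lambda$ be the deformed preprojective algebra of $\Gamma$. We use two facts about it.
\begin{itemize}
\item[(i)] A representation $E$ of $\Gamma$ over $\bar K$ extends to a $\Pi^\lambda$-module if and only if $\lambda$ vanishes on the dimension vectors of all its direct summands. The extensions are then the solutions of a linear system, and they form an affine space of dimension $\dim\Ext^1(E,E)$, see \cite[Theorem 3.3]{CB1}.
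\item[(ii)] If $\lambda_i\neq0$, there is a reflection functor from $\Pi^\lambda$-modules to modules for the reflected weight, acting on dimension vectors by the reflection at $i$, see \cite[Theorem 5.1]{CBH}. It is constructed by taking a kernel, so it is defined over $K$.
\end{itemize}

Fix a sequence of reflections that takes $\beta$ to a vector $\beta_0$ in the fundamental region. Choose $\lambda$ with $\lambda\cdot\beta=0$ such that $\lambda\cdot\gamma\neq0$ for all integral $0<\gamma<\beta$, and such that (ii) applies at each step of the sequence. The last condition says that $\lambda$ does not vanish on finitely many real roots. Such a $\lambda$ exists, since none of the vectors to be avoided is proportional to $\beta$.

Let $\cZ$ be the scheme of $\Pi^\lambda$-module structures of dimension vector $\beta$. As $K$ is infinite, Proposition~\ref{P: kac}~(1) gives an absolutely indecomposable representation of dimension vector $\beta_0$ over $K$. So $\cZ$ has a $K$-point by (i) and (ii). All geometric points of $\cZ$ are simple modules, by the choice of $\lambda$. Hence the moment map is a submersion along $\cZ$, and $\cZ$ is smooth of dimension
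\[
2\dim\Rep(\Gamma,\beta)-\Bigl(\sum\beta_i^2-1\Bigr)=\dim\Rep(\Gamma,\beta)+1-q(\beta)>\dim\Rep(\Gamma,\beta).
\]
By (i), the underlying representations of $\Gamma$ are indecomposable, and the preimage in $\cZ$ of a single isomorphism class has dimension $\dim\Rep(\Gamma,\beta)$.

Let $\cZ_0$ be a connected component of $\cZ$ with a $K$-point, and put $K'=K(\pi^{1/m})$. The Weil restriction of $\cZ_0\otimes K'$ to $K$ is smooth and geometrically irreducible, and it has a $K$-point. Since $K$ is complete, its $K$-points are Zariski dense by the implicit function theorem. Over $\bar K$ it becomes $\cZ_0^m$. The tuples in which two underlying representations are isomorphic form a constructible subset of smaller dimension. Thus there is an absolutely indecomposable representation over $K'$ of dimension vector $\beta$ whose $m$ conjugates are pairwise non-isomorphic. Regarded over $K$, it is indecomposable of dimension vector $m\beta$.
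\end{proof}

The last ingredient is a version for flags of the correspondence in \cite{KLM}.

\begin{lem}\label{L: bundles}
The isomorphism classes of graded indecomposable objects of type $(r,s)$ in $\cF_{a,b}(k[x]/(x^n))$ correspond bijectively to those of indecomposable parabolic bundles over $k$ with dimension vector $\alpha(r,s,t)$ for some $t$. The shift of the grading acts on $t$ and the degree $e$ by
\begin{equation}\label{E: shift}
(t_1,\dots,t_n;\,e)\longmapsto(t_2,\dots,t_n,t_1;\,e+t_1).
\end{equation}
\end{lem}
\begin{proof}
Grade $S=k[x,y]$ by $\deg x=1$ and $\deg y=n$. On the projective line $\operatorname{Proj}k[x^n,y]$, let $0$, $1$ and $\infty$ be the zeros of $y$, $y-x^n$ and $x^n$. A graded free $S$-module $\widetilde M$ gives vector bundles $\cE_i$ associated to $\bigoplus_j\widetilde M_{i+nj}$. Multiplication by $x$ gives inclusions
\[
\cE_n(-\infty)=\cE_0\subseteq\cE_1\subseteq\dots\subseteq\cE_n,
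\]
that is, a flag in the fiber of $\cE_n$ at $\infty$. This construction is an equivalence. Indeed, after extending such a chain periodically, the $S$-module $\bigoplus_{i\in\Z}H^0(\cE_i)$ is free over $k[x^n,y]$ and hence over $S$. Subspaces of the fibers at $0$ and $1$ correspond to graded direct summands of the $k[x]$-modules $\widetilde M/y\widetilde M$ and $\widetilde M/(y-x^n)\widetilde M$. So a parabolic bundle is a graded free $S$-module with a flag of summands in each of these two quotients. The shift replaces $\cE_i$ by $\cE_{i+1}$, which gives \eqref{E: shift}.

Reduction modulo $(x^n,y)$ is a functor to the graded objects of $\cF_{a,b}(k[x]/(x^n))$. It reflects isomorphisms by Nakayama's lemma. It is dense, because a homogeneous basis adapted to a flag lifts to a basis. To see that it is full, use adapted bases to lift a given morphism once to $S/(y)$, preserving the first flag, and once to $S/(y-x^n)$, preserving the second. The two lifts agree modulo $(x^n,y)$. So they glue to a morphism over $S/(y(y-x^n))$, which lifts to $S$. A full and dense functor that reflects isomorphisms induces a bijection on indecomposable objects.
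\end{proof}

\begin{proof}[Proof of Theorem \ref{T: roots}]
Suppose that $\cF_{a,b}(R)$ contains an indecomposable object of type $(r,s)$. By Theorem~\ref{T: comparison}~(2) and Lemma~\ref{L: bundles}, there is an indecomposable parabolic bundle over $k$ with dimension vector $\alpha(r,s,t)$ for some $t$. This vector is a root by Lemma~\ref{L: descent}~(3). Hence $\alpha(r,s)$ is a root by Lemma~\ref{L: balanced}.

Conversely, let $\alpha(r,s)$ be a root. Lemma~\ref{L: existence} gives an indecomposable parabolic bundle over $K$ with this dimension vector. By Lemma~\ref{L: bundles}, applied to the field $K$, there is an indecomposable object of type $(r,s)$ in $\cF_{a,b}(K[x]/(x^n))$. Now apply Theorem~\ref{T: comparison}~(1).
\end{proof}

\section{Counting}

It remains to distinguish real from imaginary roots. We say that a type $(r,s)$ is \emph{positive} if $q(cr,cs)>0$ for every rational number $0<c\leq1$ such that $(cr,cs)$ is integral. As before, $\rho$ is the remainder of $N$ modulo $n$.

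\begin{thm}\label{T: count}
Suppose that $\alpha(r,s)$ is a root. Let $c_p$ be the number of isomorphism classes of indecomposable objects of type $(r,s)$ in $\cF_{a,b}(\Z/p^n\Z)$.
\begin{itemize}
\item[(1)] If $\alpha(r,s)$ is imaginary, then $c_p$ tends to infinity with $p$.
\item[(2)] If $(r,s)$ is positive, then $c_p=\frac Nn\binom n\rho$ for all but finitely many $p$.
\end{itemize}
\end{thm}

The main step is the following.

\begin{prop}\label{P: gradable}
Let $k$ be algebraically closed of characteristic zero. Then every indecomposable object of positive type in $\cF_{a,b}(k[x]/(x^n))$ can be graded.
\end{prop}

Until the end of its proof, $k$ is as in the proposition, $\oo=k[[x]]$, and $(r,s)$ is positive. Choose pairwise distinct $\lambda_1,\dots,\lambda_a\in\Q$ and pairwise distinct $\mu_1,\dots,\mu_b\in\Q$ such that, for integral $0\leq r'\leq r$ and $0\leq s'\leq s$,
\begin{equation}\label{E: generic}
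\sum\lambda_ir'_i=\sum\mu_js'_j\quad\Longleftrightarrow\quad (r',s')\in\Q\cdot(r,s).
\end{equation}
The \emph{order} of a non-zero form in $k[T,Y,Z]$ is the minimum of $i+nl$ over its monomials $T^iY^jZ^l$. It is additive on products. Let $\cL$ be the vector space of forms of degree $N$ that have order at least $N$, multiplicity at least $r_i$ at each point $(\lambda_i:0:1)$, and multiplicity at least $s_j$ at each point $(\mu_j:1:1)$.

\begin{lem}\label{L: curves}
If $P_0\in\cL$ has coefficient $1$ at $T^N$, then $\cL=kP_0$.
\end{lem}
\begin{proof}
Suppose that $P\in\cL$ is not a multiple of $P_0$. Let $D$ be the greatest common divisor of $P$ and $P_0$, of degree $N'<N$. The condition on the order gives $P_0\equiv T^N$ modulo $Z$, so we may assume that $D\equiv T^{N'}$ modulo $Z$. The conditions on the multiplicities determine $P_0(T,0,1)$ and $P_0(T,1,1)$. Hence
\[
D(T,0,1)=\prod(T-\lambda_i)^{r'_i},\qquad D(T,1,1)=\prod(T-\mu_j)^{s'_j}
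\]
with $r'\leq r$ and $s'\leq s$. The monomial $T^{N'-1}Y$ does not occur in $D$, so these two polynomials have the same sum of roots. By \eqref{E: generic}, the type $(r'',s'')=(r-r',s-s')$ equals $(cr,cs)$ for some $0<c\leq1$.

The form $D$ has order at most $N'$, and its multiplicities at the given points are at most $r'_i$ and $s'_j$. So $P/D$ and $P_0/D$ are coprime forms of degree $N''=N-N'$, with order at least $N''$ and multiplicities at least $r''_i$ and $s''_j$.

At the point $(0:1:0)$ both forms lie in the ideal $J$ generated by the monomials $T^iZ^l$ with $i+nl\geq N''$. Their intersection number there is at least the multiplicity of $J$, which is twice the area below its Newton polygon. Write $N''=hn+\rho''$ with $0\leq\rho''<n$. The polygon runs from $(N'',0)$ to $(\rho'',h)$, and on to $(0,h+1)$ if $\rho''>0$. Twice the area is
\[
(N''+\rho'')h+\rho''=\rho''(h+1)^2+(n-\rho'')h^2=\sum(t''_l)^2,
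\]
where $t''$ is balanced with sum $N''$. B\'ezout's theorem now gives
\[
(N'')^2\geq\sum(r_i'')^2+\sum(s''_j)^2+\sum(t''_l)^2.
\]
This says that $q(r'',s'')\leq0$, contradicting positivity.
\end{proof}

For a flag $F$ of direct summands in $\oo^N$, let $\mathfrak p_F\subseteq M_N(\oo)$ be its stabilizer. Let $\mathfrak n_F$ consist of the matrices that map each $F_i$ into $F_{i-1}$. The derivation $\partial=x\frac{d}{dx}$ acts on $\oo^N$ entrywise.

\begin{lem}\label{L: residue}
Let $F$ and $G$ be flags of direct summands in $\oo^N$, and let $\kappa\in M_N(\oo)$. Assume that $\partial$ preserves $F$ and that $\partial+\kappa$ preserves $G$. Let $\xi_0\in\mathfrak n_F$ and $\xi_1\in\mathfrak n_G$ be congruent modulo $x^n$, and put
\[
\Xi=x^{1-n}\bigl(\xi_0+Y(\xi_1-\xi_0)\bigr).
\]
If $\det(T-\Xi)\in T^N+x\,\oo[T,Y]$, then the coefficient of $x^{n-1}$ in $\tr(\xi_1\kappa)$ is zero.
\end{lem}
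\begin{proof}
Put $z=x^{1/N}$, $\oo'=k[[z]]$ and $K'=k((z))$. Let $S=k[[\sigma,\tau]]$ and $S'=S[\sigma^{-1},\tau^{-1}]$. We embed $K'[Y]$ into $S'$ by
\[
z=\sigma\tau,\qquad Y=\sigma^{-nN}.
\]
Then $\partial$ extends to the derivation $\frac\tau N\frac{\partial}{\partial\tau}$ of $S'$, and $\partial Y=0$. A \emph{connection} is an operator on $(S')^N$ of the form $\partial+C$ with $C\in M_N(S')$. Note that $(Y-1)^{-1}=\sum_{j\geq1}Y^{-j}$ lies in $S$. For two connections, let $H(\nabla,\nabla')$ be the coefficient of $\sigma^0\tau^0$ in
\[
(Y-1)^{-1}\tr\bigl(\Xi\,(\nabla-\nabla')\bigr).
\]
If the trace is a polynomial $g\in K'[Y]$, then $H(\nabla,\nabla')$ is the coefficient of $z^0$ in $g(1)-g(0)$. So for $\nabla_0=\partial+Y\kappa$, the number $H(\nabla_0,\partial)$ is the coefficient in the statement. We will construct $\nabla_1$ and $\nabla_2$ such that every term on the right of
\[
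H(\nabla_0,\partial)=H(\nabla_0,\nabla_1)+H(\nabla_1,\nabla_2)+H(\nabla_2,\partial)
\]
vanishes.

By assumption $z^{-1}\Xi$ is integral over $\oo'[Y]$. So $\sum_i(z^{-1}\Xi)^i\,\oo'[Y]^N$ is a finitely generated $\oo'[Y]$-module. Let $M_1\subseteq K'[Y]^N$ be its reflexive hull. It is projective, since $\oo'[Y]$ is regular of dimension two, and it satisfies $\Xi M_1\subseteq zM_1$ and $M_1[z^{-1}]=K'[Y]^N$. Being a summand of a free module, $M_1$ is preserved by a connection with matrix over $K'[Y]$. The fibers of $M_1$ at $Y=0$ and $Y=1$ are $\oo'$-lattices in $(K')^N$. Adapted bases give connections on them that preserve the flags induced by $F$ and by $G$, respectively. Any two endomorphisms of these fibers lift to a common endomorphism of $M_1$, by the Chinese remainder theorem. Hence there is a connection $\nabla_1$ with matrix over $K'[Y]$ that preserves $M_1$, preserves $F\otimes K'$ at $Y=0$, and preserves $G\otimes K'$ at $Y=1$.

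The connection $\nabla_0$ also has the last two properties. Since $\xi_0\in\mathfrak n_F$ and $\xi_1\in\mathfrak n_G$, the polynomial $\tr(\Xi(\nabla_0-\nabla_1))$ vanishes at $Y=0$ and $Y=1$. Thus $H(\nabla_0,\nabla_1)=0$.

Next put $M_1'=S[\sigma^{-1}]M_1$ and $M_2=M_1'\cap S[\tau^{-1}]^N$. Then $M_2$ is contained in $\tau^{-e}S^N$ for some $e$, so it is finitely generated over $S$. We have $M_2[\sigma^{-1}]=M_1'$ and $M_2[\tau^{-1}]=S[\tau^{-1}]^N$. As $M_2$ is the intersection of these two localizations, it has depth two and is therefore free. Let $\nabla_2$ be the connection that kills a basis of $M_2$. It preserves $M'_1$ and $S[\tau^{-1}]^N$.

The matrix $\Xi(\nabla_1-\nabla_2)$ maps $M_1'$ into $\tau M_1'$. So its trace lies in $\tau S[\sigma^{-1}]$, and $H(\nabla_1,\nabla_2)=0$. Finally, $Yx^n=\tau^{nN}$ and $x^{1-n}Y^{-1}=\sigma^N\tau^{N(1-n)}$ show that $(Y-1)^{-1}\Xi$ has entries in $\sigma S[\tau^{-1}]$. The matrix $\nabla_2-\partial$ has entries in $S[\tau^{-1}]$. Thus $H(\nabla_2,\partial)=0$.
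\end{proof}

\begin{proof}[Proof of Proposition \ref{P: gradable}]
Let $R=k[x]/(x^n)$ and let $X$ be indecomposable of type $(r,s)$. Lift its flags to flags $F$ and $G$ in $\oo^N$. In this proof a bar denotes reduction modulo $x^n$. The coefficient of $x^{n-1}$ in $\tr(gh)$ defines a non-degenerate $k$-bilinear form $\langle g,h\rangle$ on $M_N(R)$. The orthogonal complement of $\bar{\mathfrak p}_F$ is $\bar{\mathfrak n}_F$, and likewise for $G$.

Choose $A_0\in\mathfrak p_F$ acting by $\lambda_i$ on $F_i/F_{i-1}$, and $B_0\in\mathfrak p_G$ acting by $\mu_j$ on $G_j/G_{j-1}$. An element $g$ of $\End(X)=\bar{\mathfrak p}_F\cap\bar{\mathfrak p}_G$ is the sum of a scalar $c\in k$ and a nilpotent endomorphism. So
\[
\langle x^{n-1}(A_0-B_0),g\rangle=c\Bigl(\sum\lambda_ir_i-\sum\mu_js_j\Bigr)=0.
\]
Hence $x^{n-1}(A_0-B_0)$ lies in $\mathfrak n_F+\mathfrak n_G$ modulo $x^n$. In other words, there are matrices
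\begin{equation}\label{E: AB}
A\in A_0+x^{1-n}\mathfrak n_F,\qquad B\in B_0+x^{1-n}\mathfrak n_G\qquad\text{with}\quad B-A\in xM_N(\oo).
\end{equation}
For any such pair, write
\[
P=\det\bigl(T-ZA-Y(B-A)\bigr)=\sum_{e\in\Z}x^eP_e,\qquad P_e\in k[T,Y,Z].
\]
Over $k((x))$ the matrices $A$ and $B$ are diagonalizable, with eigenspaces of dimensions $r_i$ and $s_j$. So $P$ satisfies the multiplicity conditions defining $\cL$. These are linear conditions over $k$, so every $P_e$ satisfies them. By \eqref{E: AB}, the coefficient of $T^iY^jZ^l$ in $P$ has valuation at least $j-(n-1)l=N-i-nl$. Therefore $P_e\in\cL$ for $e\leq0$. The monomial $T^N$ occurs only in $P_0$, where its coefficient is $1$. By Lemma~\ref{L: curves}, we have $P_e=0$ for $e<0$, and $P_0$ does not depend on the pair $(A,B)$.

We may assume that $F$ is a coordinate flag, so that $\partial$ preserves it. If $g\in\mathrm{GL}_N(\oo)$ maps a coordinate flag to $G$, then $\partial+\kappa=g\circ\partial\circ g^{-1}$ preserves $G$, and $\kappa\in M_N(\oo)$. Let $\xi\in\bar{\mathfrak n}_F\cap\bar{\mathfrak n}_G$, with lifts $\xi_0\in\mathfrak n_F$ and $\xi_1\in\mathfrak n_G$, and define $\Xi$ as in Lemma~\ref{L: residue}. For every $c\in k$, the pair $(A+cx^{1-n}\xi_0,\,B+cx^{1-n}\xi_1)$ satisfies \eqref{E: AB}. Hence
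\[
\det\bigl(T-A-Y(B-A)-c\,\Xi\bigr)\in P_0(T,Y,1)+x\,\oo[T,Y]\qquad\text{for all }c\in k.
\]
Comparing the coefficients of $c^iT^{N-i}$ for $i\geq1$, we get $\det(T-\Xi)\in T^N+x\,\oo[T,Y]$. So $\langle\xi,\bar\kappa\rangle=0$ by Lemma~\ref{L: residue}.

As $\xi$ was arbitrary, $\bar\kappa=\kappa_0-\kappa_1$ with $\kappa_0\in\bar{\mathfrak p}_F$ and $\kappa_1\in\bar{\mathfrak p}_G$. The $k$-linear operator $\nabla=\partial+\kappa_0=\partial+\bar\kappa+\kappa_1$ on $R^N$ preserves both flags, and $\nabla x=x(\nabla+1)$. So the generalized eigenspaces of $\nabla$ grade $X$ by the additive group of $k$, with $x$ of degree one. Each coset of $\Z$ contributes a direct summand of $X$, so only one coset occurs. This gives a $\Z$-grading.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: count}]
We use an elementary case of the principle of Ax and Kochen \cite{AK}. A non-principal ultraproduct of the rings $\Z/p^n\Z$ is uniserial of length $n$ and contains $\Q$. By Cohen's structure theorem it is isomorphic to $k[x]/(x^n)$, where $k$ is the ultraproduct of the fields $\F_p$. This is also the ultraproduct of the rings $\F_p[x]/(x^n)$. For a fixed number $c$, the existence of $c$ pairwise non-isomorphic indecomposable objects of type $(r,s)$ is a first-order property of the ring. By \L o\'s's theorem, it therefore suffices to prove (1) for $\F_p[x]/(x^n)$, and to prove the formula in (2) for $k[x]/(x^n)$ with $k$ any field of characteristic zero.

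The $n$-th power of \eqref{E: shift} fixes $t$ and adds $N$ to the degree. In particular, \eqref{E: shift} defines a free action of $\Z$.

(1) The number of absolutely indecomposable representations of $\Gamma$ over $\F_p$ with dimension vector $\alpha(r,s)$ is a monic polynomial in $p$ of degree $1-q(r,s)\geq1$, see \cite[\S1.15]{kac2}. Lemma~\ref{L: bundles} turns them into graded indecomposable objects with the same $t$ and the same degree. No two of these are shifts of each other, so they remain non-isomorphic when the grading is forgotten.

(2) First let $k$ be algebraically closed. By Proposition~\ref{P: gradable}, we must count the graded indecomposable objects of type $(r,s)$ up to shift. We have $q(r,s)=1$. So $\alpha(r,s,t)$ is a real root if $t$ is balanced, and otherwise it has $q>1$ and is not a root. By Proposition~\ref{P: kac}~(2) and Lemma~\ref{L: bundles}, the graded objects correspond to the pairs $(t;e)$ with $t$ balanced and $e\in\Z$. These pairs form $N\binom n\rho$ orbits under $n\Z$, and hence $\frac Nn\binom n\rho$ orbits under $\Z$. All of the resulting objects are defined over $\Q$, by Lemma~\ref{L: descent}~(2).

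Now let $k$ be any field of characteristic zero, and let $X$ be indecomposable of type $(r,s)$. By Lemma~\ref{L: descent}~(1), the object $X\otimes\bar k$ is a sum of $m$ conjugate indecomposable objects. Their type $(r/m,s/m)$ is again positive. So they are defined over $\Q$ by the previous paragraph, and therefore they are isomorphic. The Noether--Deuring theorem shows that $m=1$ and that the isomorphism classes over $k$ and over $\bar k$ correspond bijectively.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{E: type}, the rank vector $d=(u,v,w,f)$ corresponds to the type
\[
r=(u+w-f,\ v),\qquad s=(v-f,\ u,\ w).
\]
If $d$ is admissible, then these entries are non-negative and $(r,s)$ is not the type of a trivial object. The vector $\alpha(d)$ is obtained from $\alpha(r,s)$ by reordering $r$ and $s$. So (1) follows from Proposition~\ref{P: flags}, Lemma~\ref{L: balanced} and Theorem~\ref{T: roots}, and (2) follows from Theorem~\ref{T: count}~(1).

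For (3) we must check that $(r,s)$ is positive, given that $q(r,s)=1$. This is clear if the entries of $d$ are coprime, since then so are those of $(r,s)$. In general
\[
2q(cr,cs)=c^2\Delta+\frac{\rho_c(n-\rho_c)}{n},\qquad\Delta=\sum r_i^2+\sum s_j^2+\frac{N^2}{n}-N^2,
\]
where $\rho_c$ is the remainder of $cN$ modulo $n$. For $n\leq7$ the second summand is less than $2$. So $q(r,s)=1$ forces $\Delta>0$, and $(r,s)$ is positive.
\end{proof}

\begin{rem}\label{R: chains}
The same argument applies to $\cS_m(R)$ for every $m$. Let $(r,s)$ be a type with $a=2$ and $b=m+1$ that is not the type of a trivial object. There is an indecomposable chain with the ranks \eqref{E: type} if and only if $\alpha(r,s)$ is a root of the star with arms of $1$, $m$ and $n-1$ vertices. Theorem~\ref{T: count} holds for these chains without change.
\end{rem}

\begin{exa}
\begin{itemize}
\item[(1)] For $n=5$, the admissible solutions of $q(d)\leq1$ and the numbers given by Theorem A (3) are as follows.
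\[
\begin{array}{c|l|c}
N&\text{rank vectors }d&c_p(d)\\ \hline
1&(1,1,0,1),\ (0,1,1,1)&1\\
2&(1,1,0,0),\ (0,1,1,0),\ (1,1,1,1)&4\\
3&(1,1,1,0),\ (1,2,1,1)&6\\
4&(1,2,1,0),\ (2,2,1,1),\ (1,2,2,1)&4\\
5&(2,2,1,0),\ (1,2,2,0),\ (2,2,2,1)&1\\
5&(2,3,1,1),\ (1,3,2,1),\ (2,3,2,2)&1\\
6&(2,3,2,1)&6
\end{array}
\]
The total is $50$, in agreement with \cite{RW,RS2}.
\item[(2)] Let $n=7$. We have $q(2,5,3,0)=2$, so every pair with this rank vector decomposes. We have $q(4,5,4,3)=1$, so $\cS(\Z/p^7\Z)$ contains an indecomposable object with this rank vector for every $p$, and exactly $\frac{10}{7}\binom73=50$ of them for large $p$. Finally $q(3,4,3,1)=0$, and here the number of indecomposable objects is unbounded in $p$.
\end{itemize}
\end{exa}

\end{document}
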